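# Global Well-Posedness of Transonic Fanno–Rayleigh Flows in Finite Nozzles without a Dissipativity Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the full Euler equations with friction and heating in a nozzle of finite length. For data of small variation and small source terms, we prove that a BV entropy solution exists for all time, is unique, and depends Lipschitz continuously on the initial data. No sign condition relates the shape of the nozzle, the friction and the heating. The flow may be sonic anywhere, including at the two ends. The boundary data may have infinite total variation and may drift through an arbitrary compact set of states. Under forcing of size $\varepsilon$ the total variation settles at the order $\sqrt\varepsilon$, which is optimal. The theorem holds for general $n\times n$ balance laws with a resonant genuinely nonlinear field. We also show that, with friction, an infinite nozzle admits no bounded flow with momentum bounded away from zero.

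## 1. Introduction

Near the sound speed, acoustic waves can remain in a nozzle for a long time and resonate with its geometry. Liu [21] found that this makes standing shocks unstable in a contracting duct. We ask whether such flows, stable or not, can be continued for all time with small total variation. The model is

$$
\begin{aligned}
&(a\rho)_t+(a\rho u)_x=0,\\
&(a\rho u)_t+(a\rho u^2+aP)_x=a_xP-\alpha\sqrt a\,\rho u|u|,\\
&(aE)_t+(au(E+P))_x=\beta aq-\alpha\sqrt a\,\rho u^2|u|.
\end{aligned}\tag{1.1}
$$

Here $E=\frac12\rho u^2+\frac P{\gamma-1}$ with $\gamma>1$, the Lipschitz function $a(x)>0$ is the cross section, $\alpha$ is the friction coefficient and $\beta q(x,t)$ is the heating rate. Put $m=\rho u$ and $U=(\rho,m,E)^T$. On $\mathcal U=\{\rho>0,\ u>0,\ P>0\}$ the system reads

$$
U_t+F(U)_x=H(U)\,g(x,t),\tag{1.2}
$$

$$
F=\begin{pmatrix}m\\ mu+P\\ u(E+P)\end{pmatrix},\qquad
H=\begin{pmatrix}m&0&0\\ mu&mu&0\\ u(E+P)&mu^2&1\end{pmatrix},\qquad
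g=\begin{pmatrix}-a_x/a\\ -\alpha/\sqrt a\\ \beta q\end{pmatrix}.
$$

We solve (1.2) for $0<x<L$, $t>0$, with an initial datum $U_0$, an inlet state $U_B(t)$ and an exit state $U_E(t)$. The last two are right-continuous. For a function $Z$ on $(0,L)$, let $\mathcal E_tZ$ be its extension by $U_B(t)$ to $x<0$ and by $U_E(t)$ to $x>L$, and set

$$
\mathcal N_t(Z)=\mathrm{TV}(\mathcal E_tZ)=|Z(0+)-U_B(t)|+\mathrm{TV}(Z)+|U_E(t)-Z(L-)|.
$$

Fix any compact set $K\subset\mathcal U$. We assume that $g$ is measurable and that, for all $t\ge0$:

- **(H1)** $\mathcal N_0(U_0)\le\delta$;
- **(H2)** $U_B(t)\in K$ and $|U_E(t)-U_B(t)|\le\omega$;
- **(H3)** $\mathrm{TV}(U_B;[t,t+L])+\mathrm{TV}(U_E;[t,t+L])\le\varepsilon$;
- **(H4)** $L\big(\|g(\cdot,t)\|_\infty+\mathrm{TV}(g(\cdot,t))\big)\le\varepsilon$.

The general theory gives global BV solutions of balance laws in two situations. In the first, the source is integrable and no characteristic speed vanishes (Liu [20], Amadori–Gosse–Guerra [3]). In the second, the source is dissipative (Dafermos–Hsiao [16]). At resonance, Liu [21] and Lien [19] analyzed solutions containing a single transonic shock.

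For isentropic gas, compensated compactness yields global transonic solutions, without BV bounds or uniqueness (Tsuge [25], Chen–Schrecker [11]). In finite nozzles, Rauch–Xie–Xin [24], Ohnawa–Suzuki [22] and Qu–Wang–Yu–Zhang [23] treat smooth or piecewise smooth perturbations of steady transonic flows. These three works allow large amplitudes, which we do not, but any shock must stand in a diverging part.

At a characteristic boundary, existence for conservation laws is due to Amadori [1] and, with viscous boundary conditions, to Ancona–Marson–Spinolo [5]. Continuous dependence is known for $2\times2$ systems [2] and for non-characteristic boundaries [14]. BV decay on an interval is proved in [15] for $2\times2$ systems with nonzero speeds.

The closest work is that of Chou, Hong, Huang and Quita [12]. They state a global existence theorem for (1.1) near a sonic state on a half-line, assuming $q\geq 0$ and the dissipativity condition

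$$
\frac{7-\gamma}3g_1u_0+\frac43g_2u_0-\frac{\gamma(\gamma-1)}{\rho_0c_0^2}g_3<0,\tag{1.3}
$$

where $c_0$ is the initial sound speed. This excludes, for instance, every contracting duct without friction or heating. We remove (1.3) and the restriction to a neighborhood of one state. We also obtain uniqueness and a sharp long-time bound.

Our setting differs from that of [12] in two respects.

First, the nozzle is finite. Proposition 5.3 shows that this is unavoidable when $\alpha>0$. It also shows that the half-line bounds asserted in [12, Theorem 4.1] cannot hold under the hypotheses given there. We use no result of [12], and we make no claim about the half-line problem with $\alpha=0$ and integrable $g$.

Second, the number of incoming characteristics at either end may change with time. We therefore impose the boundary data in the sense of Dubois–LeFloch [17], instead of prescribing fixed components of $U$.

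The proof rests on a balance of two rates. During a time $T$ (with $L=1$), the forcing creates waves of total strength $O(\varepsilon T)$. Meanwhile the non-resonant waves leave the nozzle. The resonant waves either leave as well or cancel, down to a total strength $O(1/T)$. The choice $T=\varepsilon^{-1/2}$ balances these rates. Cancellation by genuine nonlinearity goes back to Oleinik and Glimm–Lax [18]; see also [7, 10]. The new ingredient is Theorem 4.3, which quantifies it in the presence of a resonant source and two characteristic boundaries, uniformly through the sonic state.

Write $\mathcal R(U_l,U_r)(x/t)$ for Lax's solution of the Riemann problem for $U_t+F(U)_x=0$.

**Definition 1.1.** Let $U\in C([0,\infty);L^1(0,L))$ have, on bounded time intervals, uniformly bounded variation in $x$ and values in a compact subset of $\mathcal U$. We call $U$ an *entropy solution* if:

1. $U(0)=U_0$, and (1.2) holds in distributions;
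2. $\eta(U)_t+\psi(U)_x\le D\eta(U)H(U)g$ for every smooth convex entropy pair $(\eta,\psi)$;
3. for a.e. $t$,

$$
\begin{aligned}
\mathcal R(U_B(t),U(0+,t))(\xi)&=U(0+,t)&&\text{for all }\xi>0,\\
\mathcal R(U(L-,t),U_E(t))(\xi)&=U(L-,t)&&\text{for all }\xi<0.
\end{aligned}\tag{1.4}
$$

**Main Theorem.** *There are $\delta_0,\delta_*,C>0$, depending only on $\gamma$ and $K$, such that the following holds whenever (H1)–(H4) are satisfied with $\delta,\omega,\varepsilon\in(0,\delta_0]$.*

*(i) There is a global entropy solution. For all $t$ it satisfies $\mathcal N_t(U(t))\le\delta_*$ and*

$$
\mathcal N_t(U(t))\le C\Big(\sqrt\varepsilon+\omega+\min\Big\{\delta,\frac Lt\Big\}\Big).\tag{1.5}
$$

*Its density, velocity and pressure are bounded above and below by positive constants.*

*(ii) Let $U,U'$ be entropy solutions with the same $g,U_B,U_E$, both satisfying $\mathcal N_t\le\delta_*$ for all $t$. Then*

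$$
\|U(t)-U'(t)\|_{L^1}\le Ce^{C\varepsilon t/L}\|U(0)-U'(0)\|_{L^1}.\tag{1.6}
$$

*In particular, the solution in (i) is unique in this class.*

*(iii) If $g,U_B,U_E$ have a common time period $T_*\ge CL$, not necessarily minimal, then some initial datum generates a $T_*$-periodic entropy solution with $\mathcal N_t\le C(\sqrt\varepsilon+\omega)$.*

*Existence, (1.5), (ii) and (iii) hold for every $n\times n$ system (1.2) satisfying condition (S) of Section 2, with constants depending on $F,H,K$.*

Section 2 collects the classical results we need. Section 3 introduces the scheme and its interaction estimates. Section 4 proves the Main Theorem, and Section 5 gives examples and shows the limits of the result.

## 2. Riemann problems and the homogeneous system

Rescaling $x$ and $t$ by $L$, we take $L=1$ in Sections 2–4, and write $\|\cdot\|$ for the norm of $L^1(0,1)$. Only the following structure is used.

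**(S)** $F$ and $H$ are smooth on an open set $\mathcal U\subset\mathbb R^n$. The system is strictly hyperbolic and has a strictly convex entropy. Each field is genuinely nonlinear or linearly degenerate. There is a genuinely nonlinear family $p$ such that, on $K$, $\lambda_i<0$ for $i<p$ and $\lambda_i>0$ for $i>p$.

Nothing is assumed about the sign of $\lambda_p$. For (1.1) the speeds are $u-c,\ u,\ u+c$ with $c^2=\gamma P/\rho$. Thus (S) holds with $p=1$ and $\eta=-\rho\log(P\rho^{-\gamma})$.

The facts below concern functions of small total variation with values near a state $\bar U\in K$. They can be found in [6, Chapters 5 and 7–9]. By compactness, their constants are uniform in $\bar U$. Throughout, $C$ and $O(\cdot)$ depend only on $F,H,K$, and $\Lambda$ is a strict upper bound for all $|\lambda_i|$.

### 2.1. Elementary waves

Let $\sigma(U_l,U_r)\in\mathbb R^n$ be the vector of wave strengths in $\mathcal R(U_l,U_r)$. In a genuinely nonlinear family, the strength is defined to be the increment of $\lambda_i$ across the wave, so rarefactions are positive. The eigenvectors $r_i$ are normalized accordingly. A shock of strength $\sigma$ travels at the mean of the two characteristic speeds, up to $O(\sigma^2)$. A small jump satisfying the Rankine–Hugoniot and entropy conditions is a Lax shock or a contact discontinuity.

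Glimm's interaction estimate is

$$
|\sigma(U_l,U_r)-\sigma(U_l,U_m)-\sigma(U_m,U_r)|\le CD,\tag{2.1}
$$

where $D$ is the sum of $|\sigma'\sigma''|$ over approaching waves of the two Riemann problems. Since $\sigma$ is $C^2$ and vanishes on the diagonal, we also have

$$
|\sigma(U_l+b,U_r+b')-\sigma(U_l,U_r)|\le C\big(|b-b'|+|b|\,|U_r-U_l|\big).\tag{2.2}
$$

### 2.2. Front tracking and the semigroup

**(F1)** For every $\nu>0$, piecewise constant data generate a $\nu$-approximate front tracking solution with finitely many fronts and interactions. Its fronts are of three kinds:

- shocks and contacts, with speed error at most $\nu$;
- rarefaction fronts of strength at most $\nu$, with speed within $\nu$ of the characteristic speed on their right;
- non-physical fronts, of total strength at most $\nu$.

Fronts of one family issuing from one point have the same sign. Let $V$ be the total strength and $Q$ Glimm's interaction potential. For a suitable $C_0$, neither $Q$ nor $V+C_0Q$ increases. At an interaction, the signed strength of each family changes by at most $C|\Delta Q|$. The weak formulation and the entropy inequalities hold with an error $O(\nu)$ per unit time.

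**(F2)** These approximations converge to a semigroup $S_t$ that is Lipschitz in $t$ with values in $L^1$. A $\nu$-approximate solution $w$ satisfies $\|w(t)-S_tw(0)\|_{L^1(\mathbb R)}\le C\nu t$, and

$$
\int_{x_1}^{x_2}|S_tw-S_tw'|\,dx\le C\int_{x_1-\Lambda t}^{x_2+\Lambda t}|w-w'|\,dx.\tag{2.3}
$$

For every $\xi$, as $h\downarrow 0$,

$$
\int_{|x-\xi|<\Lambda h}\Big|S_hw-\mathcal R(w(\xi-),w(\xi+))\Big(\frac{x-\xi}h\Big)\Big|\,dx=o(h).\tag{2.4}
$$

If $w^\flat_t+DF(w(\xi))w^\flat_x=0$ and $w^\flat(0)=w$, where $\xi\in(x_1,x_2)$, then for small $h$

$$
\int_{x_1+\Lambda h}^{x_2-\Lambda h}|S_hw-w^\flat(h)|\,dx\le Ch\,\mathrm{TV}(w;(x_1,x_2))^2.\tag{2.5}
$$

**(F3)** (Bressan–Liu–Yang [9].) Join $w(x)$ to $w'(x)$ along the $n$ Hugoniot curves, with parameters $z_i(x)$, and set

$$
\Phi(w,w')=\sum_i\int|z_i|\,\big(1+\kappa_1\mathcal A_i+\kappa_2(Q(w)+Q(w'))\big)\,dx.
$$

Here $\mathcal A_i(x)$ is the total strength, in both functions, of the physical waves of families $j>i$ to the left of $x$ and of families $j<i$ to its right. For genuinely nonlinear $i$ and $z_i(x)<0$, one adds the $i$-waves of $w$ on the left and those of $w'$ on the right. The sides are exchanged when $z_i(x)>0$.

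Take $\kappa_1$ large, then $\kappa_2$ large, and then the variations small. The weights then lie in $[1,2]$, and $\Phi$ is equivalent to the $L^1$ distance. Along two $\nu$-approximate solutions, $\Phi(t)-\Phi(s)\le C\nu(t-s)$.

## 3. The approximation scheme and wave interaction estimates

Fix a time window $[s,s+T]$ and a datum $U_s$ at time $s$. Put

$$
\bar U=U_B(s),\qquad \delta_s=\mathcal N_s(U_s),\qquad d=\delta_s+\varepsilon(T+1).
$$

The bound $\omega$ in (H2) is not used in this section.

### 3.1. The scheme

One step of length $h$ consists of extending, evolving, restricting, and adding the source:

$$
\mathcal P_{t,h}Z=Y+H(Y)\int_t^{t+h}g(\cdot,t')\,dt',\qquad Y=(S_h\mathcal E_tZ)|_{(0,1)}.
$$

The source is thus treated by fractional steps, as in [16]. Let $t_k=s+kh$ and $\mathcal P_k=\mathcal P_{t_k,h}$.

We also need a piecewise constant version $W$ on $\mathbb R$, with accuracy $\nu\le\varepsilon h$. Sample $U_s$ to obtain a piecewise constant function within $\nu$ of it in $L^1$, and let $W(s)$ be the extension of this function. Then $\mathrm{TV}(W(s))\le\delta_s$.

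On $[t_{k-1},t_k)$, let $W$ be a $\nu$-approximate front tracking solution, chosen so that no interaction occurs at $t_k$. At the *restart* $t_k$, set

$$
W(t_k)=\mathcal E_{t_k}\big(Y+hH(Y)g^k\big),\qquad Y=W(t_k-)|_{(0,1)}.
$$

Here $g^k$ is a piecewise constant sampling of the time average of $g$ over the step, with $L^1$ error at most $\nu$. It satisfies $\|g^k\|_\infty+\mathrm{TV}(g^k)\le\varepsilon$. By (F2),

$$
\|W(t_{k+1})-\mathcal P_kW(t_k)\|\le C\nu h.\tag{3.1}
$$

### 3.2. Wave interaction estimates

Let $\mu_i(t)$ be the signed measure that gives each $i$-front of $W(t)$ its strength. We call interactions and restarts *events*. At an event, $\mu_i(t)$ and $\mu_i(t-)$ denote the right and left weak limits. Let $\pi:\mathbb R\to[0,1]$ be the nearest point projection.

**Lemma 3.1.** *If $d$ is small enough, then $W$ is defined on $[s,s+T]$ and $V(t)+\|W(t)-\bar U\|_\infty\le Cd$. There is a nondecreasing step function $e$, jumping only at events, with $e(s)=0$ and*

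$$
e(s+T)\le C\big(\delta_s^2+\varepsilon(T+1)\big),\tag{3.2}
$$

*such that for every $i$*

$$
\begin{aligned}
|\mu_i(t)-\mu_i(t-)|(\mathbb R)&\le e(t)-e(t-)&&\text{at an interaction},\\
|\mu_i(t)-\pi_\#\mu_i(t-)|(\mathbb R)&\le e(t)-e(t-)&&\text{at a restart}.
\end{aligned}\tag{3.3}
$$

*Proof.* Put $\Delta_k=\varepsilon h+|U_B(t_k)-U_B(t_{k-1})|+|U_E(t_k)-U_E(t_{k-1})|$. By (H3), $\sum_k\Delta_k\le2\varepsilon(T+1)$. Split the restart at $t_k$ into three operations.

(a) Resolve every jump with the exact Riemann solver. Only non-physical fronts are affected, so the strengths change by $O(\nu)$ in total.

(b) Merge the jumps in $x\le0$ into a single jump at $0$, removing the intermediate states one at a time. Do the same in $x\ge1$. By (2.1), each removal adds the strengths of two neighboring jumps with an error at most $CD$. It changes $Q$ by at most $-D+CVD\le-D/2$. Hence $V+C_0Q$ does not increase.

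(c) Add the source and update the two exterior states. By (2.2), the strengths change by at most $C\Delta_k$ in total.

So $Q$ and $V+C_0Q$ increase only in (a) and (c), and by at most $C\Delta_k$. Induction gives $V\le Cd$. Since the left exterior state is within $\varepsilon(T+1)$ of $\bar U$, the sup bound follows.

The decreases of $Q$ add up to at most $Q(s)+C\sum_k\Delta_k$, and $Q(s)\le C\delta_s^2$. Let $e(t)$ be a large constant times the sum of all these decreases and all the $\Delta_k$ up to time $t$. Then (3.2) and (3.3) hold. ∎

**Lemma 3.2.** *There is $\delta_*>0$ with the following property. Suppose $\varepsilon(T+1)\le\delta_*$. Let $Z_k,Z_k'$ be any sequences with $\mathcal N_{t_k}(Z_k),\mathcal N_{t_k}(Z_k')\le\delta_*$. Then, for $t_k\le s+T$,*

$$
\|Z_k-Z_k'\|\le C\|Z_0-Z_0'\|+C\sum_{j<k}\big(\|Z_{j+1}-\mathcal P_jZ_j\|+\|Z_{j+1}'-\mathcal P_jZ_j'\|\big).\tag{3.4}
$$

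*Proof.* Take two approximations $W,W'$ built with the same boundary states and the same $g^k$. We follow $\Phi(W,W')$ through a restart.

Operation (a) changes the weights by $O(\nu)$.

After (b), the integrand vanishes outside $(0,1)$. At a point $x\in(0,1)$, the $z_i$ are unchanged. Each removal merges two jumps on the same side of $x$, so it raises $\mathcal A_i(x)$ by at most $CD$ and lowers $Q$ by at least $D/2$. The weights therefore do not increase if $\kappa_2\ge2C\kappa_1$. This observation appears in [13].

In (c), apply (2.2), which holds equally for the Hugoniot parameters. It shows that $z_i(x)$ changes by at most $C\varepsilon h|W(x)-W'(x)|$. For a fixed sign of $z_i$, the weights change by at most $C\Delta_k$. The integrand is Lipschitz in $z_i$, also across $z_i=0$.

Altogether $\Phi(t_k)\le(1+C\Delta_k)\Phi(t_k-)$. Combine this with (F3) and let $\nu\to0$ with $h$ fixed. We find that all compositions $\mathcal P_{k-1}\cdots\mathcal P_j$ are $L^1$-Lipschitz, with a single constant $C$, on functions whose $\mathcal N_{t_j}$ lies below a fixed threshold.

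By Lemma 3.1, $\mathcal N_{t_{j+1}}(\mathcal P_jZ_j)\le C\delta_*$. This is below the threshold when $\delta_*$ is small. Telescoping gives (3.4). ∎

We take $\delta_*$ so small that the closed $\delta_*$-neighborhood of $K$ lies in $\mathcal U$.

## 4. Global existence and uniqueness of the entropy solution

### 4.1. Consistency of the scheme

**Lemma 4.1.** *Let $U\in C([s,s+T];L^1)$ satisfy (1.2), the entropy inequalities, and $\mathcal N_t(U(t))\le\delta_*$. Then for a.e. $\tau$ and every $\xi\in(0,1)$, as $r\downarrow0$,*

$$
\int_{|x-\xi|<\Lambda r}\Big|U(x,\tau+r)-\mathcal R(U(\xi-,\tau),U(\xi+,\tau))\Big(\frac{x-\xi}r\Big)\Big|\,dx=o(r),\tag{4.1}
$$

$$
\int_0^{\Lambda r}|U(x,\tau+r)-U(0+,\tau)|\,dx+\int_{1-\Lambda r}^1|U(x,\tau+r)-U(1-,\tau)|\,dx=o(r).\tag{4.2}
$$

*Proof.* By (1.2), $U$ is Lipschitz in $t$ with values in $L^1$, and is BV in $(x,t)$. Apply the structure and trace theorems for BV functions [4, Chapter 3]. Outside an $\mathcal H^1$-null set of points $(\xi,\tau)$, the rescalings $U(\xi+rx,\tau+rt)$ converge in $L^1_{\rm loc}$. At an interior point, the limit is constant or has one straight jump. At a point of the lateral boundary, it is constant. The exceptional set projects onto a null set of times.

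The rescalings are uniformly Lipschitz in $t$ with values in $L^1$. Hence they converge for each fixed $t$, and the jump line cannot be $\{t=0\}$. Taking $t=0$ identifies the limiting states with the one-sided limits of $U(\cdot,\tau)$.

An interior limit is an entropy solution of the homogeneous system with at most one jump. It is therefore the Riemann solution. Taking $t=1$ gives (4.1) and (4.2). ∎

**Proposition 4.2.** *There is $\delta_1>0$ such that, if $d\le\delta_1$, a subsequence of the approximations $W$ with $T/h\in4\mathbb N$, $h\to0$, converges in $L^1(0,1)$, uniformly in $t$, to an entropy solution $U$ on $[s,s+T]$. Moreover,*

$$
\mathcal N_t(U(t))\le Cd\le\delta_*.\tag{4.3}
$$

*Proof.* We have $\|W(t)-W(t')\|\le C(|t-t'|+h)$. Lemma 3.1 and Helly's theorem give a limit $U$ with $U(s)=U_s$ that satisfies (4.3).

At a restart, $W$ changes in $(0,1)$ by $hH(W)g^k$, and $\eta(W)$ changes by $hD\eta(W)H(W)g^k+O(h^2)$. Sum the weak formulations of (F1) over the steps and let $h\to0$. This gives (1.2) and the entropy inequalities.

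It remains to prove (1.4). By symmetry, we consider only $x=0$. Fix $\tau\in(s,s+T)$ and a small $r>0$. Write $B=U_B(\tau)$ and $U^+=U(0+,\tau)$, and let $t_l$ be the first grid time with $t_l\ge\tau$.

Let $Y_k$ be the exact iterates of the scheme starting from $Y_l=W(t_l)$. By (3.1) and (3.4), $\|Y_k-W(t_k)\|\le C\nu T$.

Now modify the problem. Replace $U_E$ by $U^+$. On $x>2\Lambda r$, replace $Y_l$ by $U^+$ and $g$ by $0$. Call the new steps $\mathcal P_k'$ and the new iterates $Y_k'$. By (2.3), $Y_k'=Y_k$ on $(0,\Lambda r)$ as long as $t_k\le\tau+r$.

We compare $Y_k'$ with

$$
Z_k(x)=\mathcal R(B,U^+)\Big(\frac x{t_k-t_l}\Big),\qquad Z_l=U^+.
$$

Extend $Z_k$ by $B$ on the left and by $U^+$ on the right. The jump at $0$ consists exactly of the waves of $\mathcal R(B,U^+)$ with nonpositive speed. These do not meet the waves in $x>0$. Hence $S_h$ maps this extension to a function equal to $Z_{k+1}$ on $(0,1)$. By (2.3),

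$$
\|Z_{k+1}-\mathcal P_k'Z_k\|\le Ch\big(|U_B(t_k)-B|+r\big).
$$

If $\delta_1$ is small, Lemma 3.2 applies to the modified problem, with $2\varepsilon$ in place of $\varepsilon$. Letting $h\to0$, we get

$$
\int_0^{\Lambda r}\Big|U(x,\tau+r)-\mathcal R(B,U^+)\Big(\frac xr\Big)\Big|\,dx
\le C\int_0^{2\Lambda r}|U(x,\tau)-U^+|\,dx+Cr\Big(r+\sup_{[\tau,\tau+r]}|U_B-B|\Big).
$$

The right side is $o(r)$. Comparison with (4.2) shows that, for a.e. $\tau$, $\mathcal R(B,U^+)=U^+$ on $(0,\infty)$. ∎

### 4.2. Decay of the total variation

In the next estimate the initial variation enters only quadratically. This is what allows the local solution to be continued indefinitely.

**Theorem 4.3.** *The solution of Proposition 4.2 satisfies*

$$
\mathcal N_{s+T}(U(s+T))\le C\theta,\qquad\theta:=\frac1T+\varepsilon T+\omega+\delta_s^2.\tag{4.4}
$$

*Proof.* Translate time so that $s=0$. By (S), if $\delta_1$ and $\nu$ are small, there is $c_*>0$ such that fronts of families $i>p$ have speed greater than $c_*$, and fronts of families $i<p$ have speed less than $-c_*$. We may assume $T\ge\max\{1,4/c_*\}$, since otherwise (4.3) suffices. Then

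$$
\nu\le\theta,\qquad e(T)+d^2\le C\theta.
$$

Note that $T/4$, $T/2$ and $T$ are restart times, and that at a restart all the $\mu_i$ are supported in $[0,1]$.

The jump across a physical $i$-front of strength $\sigma$ equals

$$
\sigma r_i(\bar U)+O(d|\sigma|).\tag{4.5}
$$

All the jumps together add up to $U_E(t_k)-U_B(t_k)$. By (H2), it follows that

$$
|\mu_i(t)(\mathbb R)|\le C(\omega+d^2+\nu)\le C\theta\qquad\text{for all }i,t.\tag{4.6}
$$

*Step 1: the non-resonant waves leave.* Let $i>p$ and consider the region $x<\min\{c_*t,1\}$. Initially it contains no $i$-front, and no $i$-front can cross into it. The map $\pi$ sends no point from outside this region into it. By (3.3), the total strength of $i$-fronts in the region is at most $e(t)$. Thus $|\mu_i(t)|((-\infty,1))\le C\theta$ for $t\ge T/4$.

At a restart, what remains of $\mu_i$ is one atom at $x=1$, and this atom is $O(\theta)$ by (4.6). Between restarts, $|\mu_i|(\mathbb R)$ grows by at most the increment of $e$. The families $i<p$ are symmetric.

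Let $V_\perp$ be the total strength of all fronts not of family $p$, including the non-physical ones. We have shown that

$$
V_\perp(t)\le C\theta\qquad\text{for }T/4\le t\le T.\tag{4.7}
$$

Put $\bar\lambda=\lambda_p(\bar U)$ and $y(x,t)=\mu_p(t)((-\infty,x])$. A $p$-front changes $\lambda_p$ by exactly its strength. So (4.7) and (H3) give $\lambda_p(W)=\bar\lambda+y+O(\theta)$. Denote by $y^\pm$ the values of $y$ on the two sides of a $p$-front. There is then a constant $C_1$ such that, on $[T/4,T]$,

$$
\Big|\dot x-\bar\lambda-\frac{y^-+y^+}2\Big|\le C_1\theta\ \text{ for every $p$-front},\qquad|y(+\infty,t)|\le C_1\theta,\qquad e(t)\le C_1\theta.\tag{4.8}
$$

*Step 2: a bound on the amplitude.* We claim that, for $T/2\le t\le T$,

$$
\min\{0,-\bar\lambda\}-C_2\theta\le y\le\max\{0,-\bar\lambda\}+C_2\theta,\qquad C_2=2C_1+6.\tag{4.9}
$$

Let $b=\max\{0,-\bar\lambda\}+(C_1+6)\theta$ and

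$$
\Sigma(t)=\{x:\ y(x,t)>b+e(t)\}.
$$

By (4.8), this set is bounded, and it lies in $[0,1]$ at restarts. By (3.3), it does not grow at an event, up to finitely many points. No new extreme values of $y$ appear just after an event, because fronts issuing from one point have the same sign. Hence $X(t)=\inf\Sigma(t)$ never jumps to the left, and once $\Sigma$ is empty it stays empty.

Between events, $X(t)$ is the position of a front with $y^-\le b+e<y^+$. This is a rarefaction front, so $y^\pm\ge b-\nu$. By (4.8),

$$
\dot X\ge\bar\lambda+b-\nu-C_1\theta\ge5\theta\ge5/T.
$$

If $\Sigma(T/2)$ were nonempty, we would get $X(T/2)\ge X(T/4)+5/4>1$, which is impossible. This proves the upper bound.

For the lower bound, use the set where $y<\min\{0,-\bar\lambda\}-(C_1+6)\theta-e$. Its right endpoint is a rarefaction front of speed at most $-5/T$, and the same argument applies.

We now distinguish two cases, with $M=2(2C_1+C_2)+10$.

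*Step 3: the case $|\bar\lambda|\ge M\theta$.* Suppose $\bar\lambda>0$. On $[T/2,T]$ consider the line

$$
\zeta(t)=-1+\frac4T\Big(t-\frac T2\Big).
$$

Take a $p$-front that has $p$-fronts of total strength at most $e(t)$ on its left. Then $y^-\ge-C_1\theta$, while $y^+\ge-\bar\lambda-C_2\theta$ by (4.9). Its speed is therefore at least

$$
\frac{\bar\lambda}2-(2C_1+C_2)\theta\ge5\theta>\dot\zeta.
$$

Consequently, as long as $|\mu_p(t)|((-\infty,\zeta(t)))\le e(t)$, no $p$-front can cross the line from right to left. This inequality holds at $T/2$. It is preserved at events by (3.3), since $\zeta\le1$. Hence it holds at time $T$, when $\zeta=1$.

By (4.6), the atom at $1$ is also $O(\theta)$. So $V(T)\le C\theta$, and (4.4) follows by lower semicontinuity.

If $\bar\lambda<0$, use the line $1-\zeta(t)$ and the fronts on its right. The relevant front then has $y^+\le2C_1\theta$ and $y^-\le-\bar\lambda+C_2\theta$, so its speed is at most $-5\theta$. The conclusion is the same.

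*Step 4: the case $|\bar\lambda|<M\theta$.* By (4.8) and (4.9), there is a constant $C_3$ such that every $p$-front has $|\dot x|<C_3\theta$ on $[T/2,T]$. Fix an integer $N$ and define

$$
\Theta(t)=\sup_J\Big\{\Big(t-\frac T2\Big)\mu_p(t)(J)-|J|\Big\}.
$$

The supremum is over all unions $J$ of at most $N$ compact intervals, including single points and the empty set. This functional measures the failure of Oleinik's inequality, and is related in spirit to the rearrangements of Bressan–Yang [10]. Clearly $\Theta(T/2)=0$. We estimate its growth in three situations.

*Between events.* Shrinking each component of $J$ to the convex hull of the rarefaction fronts it contains does not lower the expression in braces. So $\Theta$ is a maximum of finitely many affine functions of $t$. Each corresponds to a family of disjoint intervals $I$ whose endpoints are rarefaction fronts. For such an interval $I=[x',x'']$,

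$$
\frac d{dt}|I|=\lambda_p(W(x''+))-\lambda_p(W(x'-))+O(\nu).
$$

The difference on the right equals $\mu_p(I)$, up to $C$ times the strength of the other fronts in $I$. Summing over the intervals and using (4.7), we obtain

$$
\dot\Theta\le CV_\perp+CN\nu\le C(\theta+N\nu).
$$

*At an interaction.* We first compare $\Theta$ with its one-sided limits at any event time $t$.

- We have $\Theta(t+)\le\Theta(t)$. Indeed, trace an interval bounded by rarefaction fronts back to time $t$. Any additional front it acquires issues from the same point as one of those rarefactions, and so is positive.
- The supremum formed with $\mu_p(t-)$ is at most $\Theta(t-)$. This follows by enlarging the intervals slightly.

By (3.3), an interaction therefore raises $\Theta$ by at most $T(e(t)-e(t-))$.

*At a restart $t_k$.* Let $I_h=[-C_3\theta h,\,1+C_3\theta h]$. During the preceding step, no $p$-front can leave the interval that expands from $[0,1]$ at speed $C_3\theta$ on both sides. Hence

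$$
|\mu_p(t_k-)|(\mathbb R\setminus I_h)\le e(t_k-)-e(t_{k-1}).
$$

To compute $\Theta(t_k)$ it suffices to take $J\subset[0,1]$. The set $J'=\pi^{-1}(J)\cap I_h$ is again admissible, and

$$
|J'|\le|J|+2C_3\theta h,\qquad\mu_p(t_k)(J)\le\mu_p(t_k-)(J')+e(t_k)-e(t_{k-1}).
$$

So the restart raises $\Theta$ by at most $2C_3\theta h+T(e(t_k)-e(t_{k-1}))$.

Adding the three contributions gives $\Theta(T)\le CT(\theta+N\nu)$. For every admissible $J\subset[0,1]$, then,

$$
\mu_p(T)(J)\le\frac2T\big(1+\Theta(T)\big)\le C(\theta+N\nu).\tag{4.10}
$$

Choose points $x_0<0<x_1<\dots<x_{N-1}<1<x_N$, and let $m_j=\mu_p(T)((x_{j-1},x_j])$. Since $\mu_p(T)$ has finite support in $[0,1]$, (4.10) bounds $\sum_jm_j^+$. By (4.6), $\sum_j|m_j|\le C(\theta+N\nu)$. Then (4.5), (4.7) and $d^2\le C\theta$ give

$$
\sum_j|W(x_j,T)-W(x_{j-1},T)|\le C(\theta+N\nu).
$$

Pass to a subsequence along which $W(\cdot,T)$ converges a.e., and take the $x_j$ among the points of convergence. Let $h\to0$, and hence $\nu\to0$, with $N$ fixed. Taking the supremum over all such partitions proves (4.4). ∎

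### 4.3. Uniqueness

The interior part of the next proof adapts an argument of Bressan–De Lellis [8] for the homogeneous Cauchy problem.

**Proposition 4.4.** *Let $\varepsilon(T+1)\le\delta_*$, and let $U,U'$ be entropy solutions on $[s,s+T]$ with $\mathcal N_t\le\delta_*$. Then $\|U(t)-U'(t)\|\le C\|U(s)-U'(s)\|$ on this interval.*

*Proof.* We first show that

$$
\|U(\tau+h)-\mathcal P_{\tau,h}U(\tau)\|=o(h)\qquad\text{for a.e. }\tau.\tag{4.11}
$$

Let $\tau$ satisfy (1.4), (4.1) and (4.2), and be a Lebesgue point of $t\mapsto\mathrm{TV}(U(t))$. Write $Y(h)=S_h\mathcal E_\tau U(\tau)$. Given $\kappa>0$, choose $0=\xi_0<\dots<\xi_\ell=1$ such that

$$
v_j:=\mathrm{TV}(U(\tau);(\xi_{j-1},\xi_j))\le\kappa.
$$

On $(0,1)\cap\{|x-\xi_j|<\Lambda h\}$, both $U(\tau+h)$ and $Y(h)$ are within $o(h)$ in $L^1$ of the same Riemann solution. At interior points this follows from (2.4) and (4.1). At the two ends it follows from (2.4), (4.2) and (1.4). The source contributes $O(h^2)$ on each of these sets.

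It remains to treat the intervals $I_j(r)=(\xi_{j-1}+\Lambda r,\ \xi_j-\Lambda r)$. Let $v_j(r)=\mathrm{TV}(U(\tau+r);I_j(r))$. By lower semicontinuity, $\liminf_{r\to0}v_j(r)\ge v_j$. By (4.1), for each interior $\xi_j$ the variation of $U(\tau+r)$ on $|x-\xi_j|<\Lambda r$ has lower limit at least $|U(\xi_j+,\tau)-U(\xi_j-,\tau)|$. These lower bounds add up to $\mathrm{TV}(U(\tau))$. Therefore

$$
\sum_j|v_j(r)-v_j|\le|\mathrm{TV}(U(\tau+r))-\mathrm{TV}(U(\tau))|+o(1),
$$

and the mean of the left side over $0<r<h$ tends to zero.

Let $U_j$ be a value of $U(\tau)$ in $(\xi_{j-1},\xi_j)$, and put $A_j=DF(U_j)$. By $L^1$ continuity, $|U(\tau+r)-U_j|\le v_j(r)+v_j+o(1)$ on $I_j(r)$. Write the equation as

$$
U_t+A_jU_x=(A_jU-F(U))_x+H(U)g.
$$

At time $\tau+r$, the first term on the right has mass at most $C(v_j(r)+v_j+o(1))v_j(r)$ in $I_j(r)$.

Integrate along the characteristics of $A_j$. The integral of the source differs in $L^1$ from $H(Y(h))\int_\tau^{\tau+h}g\,dt$ by $O(h^2)$. This is because $H(U)g$ has uniformly bounded variation in $x$, and $\|U(t)-Y(h)\|=O(h)$ for $\tau\le t\le\tau+h$. With $w_j^\flat$ the linear solution in (2.5), we get

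$$
\int_{I_j(h)}\Big|U(\tau+h)-w_j^\flat(h)-H(Y(h))\int_\tau^{\tau+h}g\,dt\Big|\,dx\le Chv_j^2+o(h).
$$

Together with (2.5), this bounds the left side of (4.11) by $Ch\sum_jv_j^2+o(h)\le C\kappa h+o(h)$. Since $\kappa$ is arbitrary, (4.11) follows.

Now set

$$
D_h(t)=\frac1h\big(\|U(t+h)-\mathcal P_{t,h}U(t)\|+\|U'(t+h)-\mathcal P_{t,h}U'(t)\|\big).
$$

These functions are uniformly bounded, so (4.11) gives $\int_s^{s+T-h}D_h\,dt\to0$. By averaging, there is $s_h\in[s,s+h)$ with $h\sum_kD_h(s_h+kh)\le\int D_h\,dt$. Apply Lemma 3.2 to $U$ and $U'$ on the grid $s_h+kh$, and let $h\to0$. ∎

### 4.4. Proof of the Main Theorem

Part (ii) follows by applying Proposition 4.4 on consecutive windows of length $\delta_*/(2\varepsilon)$.

For (i), write $\mathcal N(t)=\mathcal N_t(U(t))$, and let $A\ge1$ bound the constants in (4.3) and (4.4). Choose $r>0$ and $T_1$ with

$$
2Ar\le\min\Big\{\frac{\delta_1}2,\frac1{4A}\Big\},\qquad T_1=\frac{4A}r.
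$$

Then choose $\delta_0\le\min\{r,\delta_*/2\}$ so small that

$$
A\delta_0(T_1+1)\le\frac r2,\qquad8A\sqrt{\delta_0}\le\frac r2.
$$

Suppose $\mathcal N(s)\le r$. Proposition 4.2 continues the solution to $[s,s+T_1]$, with $\mathcal N\le\min\{2Ar,\delta_*\}$ there. By Theorem 4.3,

$$
\mathcal N(s+T_1)\le\frac r4+A(\varepsilon T_1+\omega)+Ar^2\le r.
$$

By induction, every datum with $\mathcal N(0)\le r$ has a global solution with $\mathcal N\le\min\{2Ar,\delta_*\}$. Its values stay in the closed $\delta_*$-neighborhood of $K$. This gives the bounds on $\rho$, $u$ and $P$.

To prove (1.5), put $\varphi(t)=t^{-1}+\sqrt\varepsilon+\omega$. For $t>0$, let $T=\min\{t/2,\varepsilon^{-1/2}\}$. On the window $[t-T,t]$ we have $d\le2Ar+2\sqrt\varepsilon\le\delta_1$. By uniqueness, Theorem 4.3 applies to $U$ on this window. Hence

$$
\mathcal N(t)\le2A\varphi(t)+\tfrac14\mathcal N(t-T),\qquad\varphi(t-T)\le2\varphi(t).
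$$

For any $t_*$, the finite number $m_*=\sup_{0<t\le t_*}\mathcal N(t)/\varphi(t)$ therefore satisfies $m_*\le2A+m_*/2$. Thus

$$
\mathcal N(t)\le4A\varphi(t)\qquad\text{for all }t>0.\tag{4.12}
$$

For $t\ge\varepsilon^{-1/2}$ this already gives (1.5). For $t\le\varepsilon^{-1/2}$, combine it with the bound $\mathcal N(t)\le A(\delta+2\sqrt\varepsilon)$ from (4.3).

For (iii), let $T_*\ge2T_1$. The set $\{Z:\mathcal N_0(Z)\le r\}$ is nonempty, convex and compact in $L^1$. By (4.12), the map $U(0)\mapsto U(T_*)$ sends it into itself, and by (ii) this map is continuous. Schauder's theorem gives a fixed point, and hence a periodic solution. Letting $t\to\infty$ in (4.12) gives the stated bound. ∎

## 5. Examples and sharpness

**Example 5.1 (repeated passage through the sound speed in a contracting duct).** Let $a(x)=e^{-\kappa x/L}$ with $\kappa>0$, and let $\alpha=\beta=0$. Let $U_B=U_E$ be given by

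$$
\rho=1,\qquad P=1/\gamma,\qquad u=1+\tfrac12\sin(\kappa t/L).
$$

Condition (1.3) fails at every point. The boundary Mach number oscillates between $1/2$ and $3/2$ forever, so the data are neither close to one state nor of finite total variation. Nevertheless (H2)–(H4) hold with $\varepsilon=O(\kappa)$. For small $\kappa$, every datum with $\mathcal N_0(U_0)\le\delta_0$ therefore has a global solution, unique in the class of the Main Theorem.

**Example 5.2 (the rate $\sqrt\varepsilon$ is optimal).** Let $a$ be constant, $\alpha=0$ and $\beta q=\varepsilon/L$. Let $U_0=U_B=U_E=U_*$ be a sonic state. The row vector

$$
l=\Big(\frac{\gamma+1}2u_*^2,\ -\gamma u_*,\ \gamma-1\Big)
$$

satisfies $l\,DF(U_*)=0$. Hence $|l(F(U)-F(U_*))|\le C|U-U_*|^2$. Multiply (1.2) by $l$ and integrate over $(0,L)\times(0,T)$. Since $\|U(t)-U_*\|_\infty\le\mathcal N_t(U(t))$, we obtain

$$
(\gamma-1)\varepsilon T\le CL+C\int_0^T\mathcal N_t(U(t))^2\,dt.
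$$

Thus $\limsup_{t\to\infty}\mathcal N_t(U(t))\ge C^{-1}\sqrt\varepsilon$. The term $\omega$ in (1.5) is also necessary, because $\mathcal N_t\ge|U_E(t)-U_B(t)|$.

The last result explains the restriction on the length.

**Proposition 5.3.** *System (1.1) has no distributional solution on $x>0$, $t>0$ with $U$ and $u$ bounded, $\rho>0$ and $\inf m>0$, in either of the following cases:*

*(a) $\alpha>0$ and $a_x/a$ has bounded variation;*

*(b) $\alpha=0$, $a$ is constant, and $\beta q$ is a positive constant.*

*In case (b), the assumption $\inf m>0$ is not needed.*

*Proof.* Average the equations over $0<t<T_j$, with $T_j\to\infty$. Denote by bars the weak-$*$ limits of the averages along a subsequence. The time derivatives vanish in the limit.

In case (b), the bounded function $\overline{u(E+P)}$ has derivative $\beta q$ on $(0,\infty)$. This is impossible.

In case (a), we get

$$
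(a\overline m)_x=0,\qquad(\overline{mu+P})_x=(g_1+g_2)\,\overline{mu}.\tag{5.1}
$$

By the first identity, $a$ lies between two positive constants. So $g_2$ is bounded above by a negative constant. The function $g_1=-(\log a)_x$ has a limit at infinity and a bounded primitive, so that limit is $0$. Also, $mu=m^2/\rho$ has a positive lower bound. The second identity now forces the bounded function $\overline{mu+P}$ to tend to $-\infty$, a contradiction. ∎

Constant sonic data in a uniform duct satisfy the hypotheses of [12], including (1.3), both when $\alpha>0$, $q=0$ and in case (b). So those hypotheses do not yield a solution that remains near the sonic state on a half-line.

For a uniform duct of finite length, (5.1) gives

$$
\frac{\alpha L}{\sqrt a}\le\frac{\sup(mu+P)}{\inf mu}.
$$

This is a time-dependent form of the classical bound on the Fanno length. For flows confined to a fixed compact subset of $\mathcal U$, the length $L\le\delta_0\sqrt a/\alpha$ allowed by (H4) is therefore optimal up to a constant factor.
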